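\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{eg}[prop]{Example}

\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Zahl}{\mathbb Z}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\Disc}{\overline{\mathbb D}}
\newcommand{\cB}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\defect}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
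\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Log}{\operatorname{Log}}

\title{\sc An AMNM dichotomy for the weighted convolution algebras of every commutative semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Ghandehari and Pham proved that each semilattice of infinite breadth has a weighted convolution algebra without the AMNM property. We solve the corresponding problem for all commutative semigroups. If such a semigroup has bounded exponent, subgroups of bounded order, and a semilattice of idempotents of finite breadth, then its weighted algebras are all AMNM, with a common H\"older estimate. In every other case there is a weight for which AMNM fails by the largest possible amount. Without commutativity, we determine when the weighted algebras are AMNM uniformly in the weight, and show that the non-uniform problem has no Borel criterion.
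\end{abstract}

\section{Introduction}

\subsection{Measuring the stability of characters}

The \emph{defect} of a bounded linear functional $\psi$ on a Banach algebra $A$ is
\[ \defect(\psi)=\sup\{|\psi(ab)-\psi(a)\psi(b)| : \|a\|,\|b\|\le 1\}. \]
Write $\Mult(A)$ for the set of functionals of defect zero, including $0$, and put
\[ \Delta_A(\delta)=\sup\{\dist(\psi,\Mult(A)) : \psi\in A^*,\ \defect(\psi)\le\delta\}. \]
Following Johnson \cite{J}, one calls $A$ an \emph{AMNM algebra} if $\Delta_A(\delta)\to0$ as $\delta\to0$. Commutative $C^*$-algebras and the group algebras of locally compact abelian groups have this property, whereas the Volterra algebra \cite{J} and certain uniform algebras \cite{S} do not.

There is a limit to how badly the property can fail. Since $\|\psi\|^2\le\|\psi\|+\defect(\psi)$, we have $\|\psi\|\le1+\defect(\psi)$, and hence
\begin{equation}\label{eq:trivial}
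\Delta_A(\delta)\le 1+\delta\qquad\text{for every Banach algebra }A.
\end{equation}

\subsection{Weighted semigroup algebras: old and new results}

By a \emph{weight} on a semigroup $S$ we mean a submultiplicative function $\om:S\to(0,\infty)$. It determines a convolution algebra $\ell^1(S,\om)$, with norm $\sum_x|f(x)|\om(x)$. We abbreviate $\Delta_{\ell^1(S,\om)}$ to $\Delta_\om$. For which $S$ are all these algebras AMNM?

The answer is known for semilattices, that is, commutative semigroups of idempotents. The \emph{breadth} of a semilattice is the least $b\in\Nat\cup\{\infty\}$ such that every finite product equals the product of at most $b$ of its terms.

\begin{thmalpha}[Choi \cite{C}; Choi, Ghandehari and Pham \cite{CGP3}]\label{t:old}
A semilattice $S$ has finite breadth if and only if $\ell^1(S,\om)$ is AMNM for every weight $\om$.
\end{thmalpha}

The sufficiency of finite breadth is due to Choi. Its necessity is the main theorem of \cite{CGP3}, whose proof combines the propagation criterion of \cite{CGP1} with a refinement of the structure theorem of \cite{CGP2}. Already in \cite[\S1]{C} it was noted that passing to commutative Clifford semigroups would require a study of the AMNM problem for Beurling algebras. We treat all commutative semigroups, with no assumption of countability or semisimplicity.

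\begin{dfn}
A commutative semigroup $S$ is \emph{tame} if the following hold:
\begin{itemize}
\item[(T1)] there is $N\in\Nat$ such that $x^{2N}=x^N$ for all $x\in S$;
\item[(T2)] the semilattice $E(S)$ of idempotents has finite breadth;
\item[(T3)] there is a finite upper bound on the orders of the subgroups of $S$.
\end{itemize}
\end{dfn}

A function $\lm$ on $S$ is \emph{subadditive} if $\lm(xy)\le\lm(x)+\lm(y)$ for all $x,y$. If also $\lm\ge0$, then $1+\lm$ is a weight. Here is our main result.

\begin{thmalpha}\label{t:main}
Let $S$ be a commutative semigroup.
\begin{itemize}
\item[\rm(i)] If $S$ is tame, there are $C,\alpha>0$ such that $\Delta_\om(\delta)\le C\delta^\alpha$ for every weight $\om$ and every $\delta\in(0,1]$.
\item[\rm(ii)] If $S$ is not tame, there is a subadditive $\lm:S\to[0,\infty)$ such that the weight $\om=1+\lm$ satisfies
\[ \Delta_\om(\delta)\ge1\qquad\text{for every }\delta>0. \]
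Given $\kappa:S\to(0,\infty)$ with finite sublevel sets, we can also arrange that $\lm\le\kappa$.
\end{itemize}
\end{thmalpha}

We call a weight \emph{totally unstable} if $\Delta_\om(\delta)\ge 1$ for all $\delta>0$. By \eqref{eq:trivial}, the constant $1$ is optimal. For semilattices, rescaling the log-weights of \cite{CGP3} yields any prescribed constant below $1$. Our argument attains $1$, and needs neither propagation nor the structure theorem. For semilattices of breadth $b$ we shall prove (i) with $C=9$ and $\alpha=1/(b+1)$, and show that no larger exponent works for all of them.

An abelian group is tame only if it is finite. Thus every infinite abelian group has a totally unstable weight, and on $\Zahl$ such weights can grow arbitrarily slowly. Note also that the weights in (ii) satisfy $\om(x^n)\le n\om(x)$, so that $\ell^1(S,\om)$ has the same characters as $\ell^1(S)$.

It is natural to ask whether commutativity can be removed. The answer depends on whether we require stability to be uniform in the weight. Let $q:S\to S^{\ab}$ be the largest commutative quotient of $S$.

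\begin{thmalpha}\label{t:uniform}
For an arbitrary semigroup $S$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\sup_\om\Delta_\om(\delta)\to0$ as $\delta\to0$;
\item[\rm(ii)] there are $C,\alpha>0$ with $\sup_\om\Delta_\om(\delta)\le C\delta^\alpha$ for all $\delta\in(0,1]$;
\item[\rm(iii)] $S$ satisfies {\rm(T1)}, $S^{\ab}$ is tame, and $exe=e$ whenever $e^2=e$ and $q(x)=q(e)$.
\end{itemize}
\end{thmalpha}

\begin{thmalpha}\label{t:borel}
The set of semigroup multiplications on $\Nat$ for which every weighted convolution algebra is AMNM is not a Borel subset of $\Nat^{\Nat\times\Nat}$.
\end{thmalpha}

Tameness is a countable disjunction of first-order conditions. By Theorem~\ref{t:borel}, no criterion built from first-order conditions by countable Boolean operations can extend Theorem~\ref{t:old} to all semigroups.

\subsection{Organization of the paper}

Section~\ref{s:prelim} reduces the construction of totally unstable weights to that of a sequence of almost non-interacting pieces. Tameness can fail in four ways. Three are handled in Section~\ref{s:blocks} by averaging semicharacters, and the fourth in Section~\ref{s:index} by a Ramsey argument. Section~\ref{s:stable} contains the stability estimates and the proof of Theorem~\ref{t:uniform}. The examples in Section~\ref{s:examples} establish the sharpness of the exponent and Theorem~\ref{t:borel}.

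\section{Preliminaries}\label{s:prelim}

\subsection{Functionals, divisibility and filters}

We identify functionals on $\ell^1(S,\om)$ with functions on $S$. Then
\[ \|\psi\|=\sup_x\frac{|\psi(x)|}{\om(x)},\qquad
\defect(\psi)=\sup_{x,y}\frac{|\psi(xy)-\psi(x)\psi(y)|}{\om(x)\om(y)}; \]
see \cite[\S2.2]{C}. If $\defect(\psi)\le\delta\le1$, then $\|\psi\|\le2$, and induction gives
\begin{equation}\label{eq:product}
|\psi(x_1\cdots x_k)-\psi(x_1)\cdots\psi(x_k)|\le2^k\delta\,\om(x_1)\cdots\om(x_k).
\end{equation}
For an idempotent $e$ we have $|\psi(e)|\,|1-\psi(e)|\le\delta\om(e)^2$, so
\begin{equation}\label{eq:idem}
\dist(\psi(e),\{0,1\})\le\delta^{1/2}\om(e).
\end{equation}
A \emph{semicharacter} is a multiplicative function from $S$ to the closed unit disc $\Disc$. The semigroup is \emph{periodic} if each $x$ has only finitely many distinct powers. Exactly one of these is then idempotent, and we denote it by $e_x$. On a periodic semigroup every weight is at least $1$, and the non-zero values of multiplicative functions are roots of unity.

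Now let $S$ be commutative, and let $S^1$ be $S$ with an identity adjoined. Write $x\mid y$ if $y\in xS^1$. For an idempotent $e$, the relation $e\mid y$ means that $ey=y$. A \emph{filter} is a non-empty set $F\subseteq S$ such that $xy\in F$ if and only if $x,y\in F$. The filter $\fil(U)$ generated by a non-empty set $U$ consists of the divisors of products of elements of $U$. A homomorphism from $F$ to a group $G$, extended by zero, is a homomorphism $S\to G\cup\{0\}$.

Let $\pi_F:F\to G(F)$ be the canonical map to the Grothendieck group of $F$. Thus $\pi_F(x)=\pi_F(y)$ if and only if $xz=yz$ for some $z\in F$. If $S$ is periodic, then $\pi_F$ is onto. Finally, for an idempotent $e$, the homomorphism $x\mapsto xe$ maps $\fil(\{e\})$ onto $G_e$, the largest subgroup of $S$ with identity $e$.

\subsection{Assembling a weight}

\begin{dfn}
A \emph{probe} on $S$ is a triple $(\rho,\psi,X)$, where $\rho:S\to[0,1]$ is subadditive, $X\subseteq S$ is finite and non-empty, and $\psi:S\to\Disc$ satisfies
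\[ |\psi(xy)-\psi(x)\psi(y)|\le\rho(x)+\rho(y)\qquad(x,y\in S). \]
A sequence of probes $(\rho_n,\psi_n,X_n)$ is \emph{admissible} if:
\begin{itemize}
\item[(P1)] $\max_{X_n}\rho_n\to0$ and $\liminf_n\inf_\phi\max_{X_n}|\psi_n-\phi|\ge1$, where $\phi$ runs over all multiplicative functions $S\to\Cplx$;
\item[(P2)] there are positive $t_n\to0$ such that $\sup_n\rho_n(x)/t_n<\infty$ for each $x\in S$;
\item[(P3)] for each fixed $m$, $\max_{X_n}\rho_m\to0$ as $n\to\infty$.
\end{itemize}
\end{dfn}

\begin{lem}\label{l:glue}
If $S$ has an admissible sequence of probes, then the conclusions of Theorem~\ref{t:main}(ii) hold.
\end{lem}

\begin{proof}
By (P2), $\rho_n\to0$ pointwise. Using also (P1) and (P3), choose $n(1)<n(2)<\cdots$ recursively so that $t_{n(k)}\le1/k$ and
\[ \max_{X_{n(j)}}\rho_{n(k)}\le k^{-2},\qquad \max_{X_{n(k)}}\rho_{n(j)}\le k^{-2}\qquad(j\le k). \]
If $\kappa$ is given, require as well that $k\rho_{n(k)}\le\kappa$ on the finite set $\{\kappa<k\}$. This inequality is automatic elsewhere.

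Put $\lm=\sup_k k\rho_{n(k)}$ and $\om=1+\lm$. Then $\lm$ is subadditive, finite by (P2), and at most $\kappa$ when $\kappa$ is given. On $X_{n(k)}$ we have $\lm\le\sup_j j/\max(j,k)^2=1/k$. Hence (P1) gives
\[ \liminf_k\dist\bigl(\psi_{n(k)},\Mult(\ell^1(S,\om))\bigr)\ge1. \]
On the other hand,
\[ |\psi_{n(k)}(xy)-\psi_{n(k)}(x)\psi_{n(k)}(y)|\le\frac{\lm(x)+\lm(y)}k\le\frac{\om(x)\om(y)}k, \]
so $\defect(\psi_{n(k)})\to0$.
\end{proof}

\subsection{Blocks}

In Choi's original example \cite[Theorem 3.4]{C}, the generators of a finite free semilattice and their full product have small weight, while intermediate products are expensive. We produce the same effect with a standard deviation. The estimate \eqref{eq:leibniz} below is a form of the Leibniz inequality for standard deviation; see Rieffel \cite{R}.

\begin{dfn}
A \emph{block of size $d$} is a list $B=(x_i,\chi_i)_{i=1}^d$ of elements and semicharacters such that, for some $\zeta\in\Disc$ with $\operatorname{Re}\zeta\le0$,
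\[ |\chi_i(x_i)-\zeta|\le d^{-3}\ \text{ for all }i,\qquad |\chi_i(x_j)-1|\le d^{-3}\ \text{ for }i\ne j. \]
We associate to $B$ the following data:
\begin{gather*}
\psi(x)=\frac1d\sum_{i=1}^d\chi_i(x),\qquad
\rho(x)=\Bigl(\frac1d\sum_{i=1}^d|\chi_i(x)-\psi(x)|^2\Bigr)^{1/2},\\
X=\{x_j^k:1\le j\le d,\ 1\le k\le d^2\}\cup\{x_1\cdots x_d\}.
\end{gather*}
\end{dfn}

\begin{lem}\label{l:block}
This triple $(\rho,\psi,X)$ is a probe. If $B_d$ is a block of size $d$ for each $d\in\Nat$, the associated probes $(\rho_d,\psi_d,X_d)$ satisfy {\rm(P1)}.
\end{lem}

\begin{proof}
Write $\hat x=(\chi_i(x))_i$, and let $\|\cdot\|_2$ be the $L^2$-norm for the uniform probability on $\{1,\dots,d\}$. For every $c\in\Cplx$,
\begin{equation}\label{eq:mean}
\rho(x)\le\|\hat x-c\|_2,\qquad|\psi(x)-c|\le\|\hat x-c\|_2.
\end{equation}
In particular $\rho\le1$. Moreover,
\begin{equation}\label{eq:leibniz}
\|\hat x\hat y-\psi(x)\psi(y)\|_2=\|(\hat x-\psi(x))\hat y+\psi(x)(\hat y-\psi(y))\|_2\le\rho(x)+\rho(y).
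\end{equation}
Together with \eqref{eq:mean}, this shows that we have a probe.

Put $p=x_1\cdots x_d$. For $k\le d^2$ and $i\ne j$ we have $|\chi_i(x_j^k)-1|\le1/d$, so $\|\hat x_j^k-1\|_2\le3/\sqrt d$. Also $\|\hat p-\zeta\|_2\le d^{-2}$. By \eqref{eq:mean},
\[ \max_X\rho\le3/\sqrt d,\qquad|\psi(x_j^k)-1|\le3/\sqrt d,\qquad|\psi(p)-\zeta|\le d^{-2}. \]
Fix $0<r<s<1$, and suppose that $\phi$ is multiplicative with $|\phi-\psi|\le r$ on $X$. If $d$ is large, the numbers $\phi(x_j)^k$, $k\le d^2$, all lie in the disc $|w-1|\le s$. This disc is contained in the open right half-plane, so the principal logarithm satisfies $\Log(\phi(x_j)^k)=k\Log\phi(x_j)$ for these $k$. Hence $|\Log\phi(x_j)|\le c/d^2$, where $c=-\log(1-s)$, and so $|\phi(p)-1|\le e^{c/d}-1$. Since $|1-\zeta|\ge1$, we obtain
\[ r\ge|\phi(p)-\psi(p)|\ge1-(e^{c/d}-1)-d^{-2}. \]
This is impossible for large $d$.
\end{proof}

\section{Constructing non-AMNM weights from semicharacters}\label{s:blocks}

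In this section and the next, $S$ is commutative.

\subsection{Elements of infinite order}

\begin{prop}\label{p:order}
If $S$ is not periodic, it has an admissible sequence of probes.
\end{prop}

\begin{proof}
Let $a$ have pairwise distinct powers, and put $F=\fil(\{a\})$. If $a^jz=a^kz$ with $z\mid a^n$, then $a^{j+n}=a^{k+n}$, so $j=k$. Thus $\pi_F(a)$ has infinite order. As $\mathbb Q$ is divisible, there is a homomorphism $h:F\to(\mathbb Q,+)$ with $h(a)=1$. For $k\in\Nat$ put
\[ x_k=a^{2^{k^2}},\qquad\chi_k(x)=\exp\bigl(\pi\ii\,2^{-k^2}h(x)\bigr)\quad(x\in F), \]
and let $\chi_k=0$ off $F$. Then $\chi_k(x_k)=-1$, and $\chi_k(x_j)=1$ for $j>k$. For $d<j<k$,
\[ |\chi_k(x_j)-1|\le\pi2^{-2d-3}\le4^{-d}\le d^{-3}. \]
So $B_d=(x_k,\chi_k)_{d<k\le2d}$ is a block, and Lemma~\ref{l:block} gives (P1). We have $\rho_d\le\pi2^{-d}|h|$ on $F$ and $\rho_d=0$ elsewhere, which gives (P2). If $n\ge2m$, the semicharacters of $B_m$ equal $1$ on $X_n$, which gives (P3).
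\end{proof}

\subsection{Infinite breadth}

Call a block \emph{Boolean} if its semicharacters are $\{0,1\}$-valued and $\chi_i(x_j)=0$ exactly when $i=j$. Non-empty sublists of Boolean blocks are Boolean blocks. For such a block $B$, let
\[ \mu_B(x)=\min\bigl(\#\{i:\chi_i(x)=0\},\ \#\{i:\chi_i(x)=1\}\bigr). \]
A family $\cB$ of Boolean blocks is \emph{decisive} if it contains blocks of arbitrarily large size and $\sup_{B\in\cB}\mu_B(x)<\infty$ for every $x\in S$. This notion, and the alternative used in the next proof, are modelled on the dichotomy between decisive colourings and shattering in \cite[\S4]{CGP3}.

\begin{lem}\label{l:decisive}
If $E(S)$ has infinite breadth, there is a decisive family.
\end{lem}

\begin{proof}
Say that $(a_1,\dots,a_k)$ is \emph{extendable} if there are arbitrarily large Boolean blocks $(x_i,\chi_i)_i$ with $x_i=a_i$ for $i\le k$. The empty list is extendable. Indeed, there are arbitrarily long lists of idempotents $x_1,\dots,x_d$ whose product changes when any term is removed, and we may take $\chi_i$ to be the indicator of $\fil(\{x_j:j\ne i\})$.

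Let $(a_1,\dots,a_k)$ be extendable. From each Boolean block of size greater than $k$ which begins with this list, form the Boolean block $(x_i,\chi_1\cdots\chi_k\chi_i)_{i>k}$. If these form a decisive family, we are done. Otherwise there is $a\in S$ such that, for every $r$, one of the original blocks satisfies
\[ \chi_1(a)=\dots=\chi_k(a)=1,\qquad\chi_l(a)=0\text{ for some }l>k, \]
and has $r$ indices $i>k$ with $\chi_i(a)=1$. The pairs $(a_1,\chi_1),\dots,(a_k,\chi_k),(a,\chi_l)$, followed by these $r$ pairs $(x_i,\chi_i)$, form a Boolean block. So $(a_1,\dots,a_k,a)$ is extendable.

We may therefore assume that there is an infinite sequence $(a_i)$ whose initial segments are all extendable. Let $\gamma_i$ be the indicator of $\fil(\{a_j:j\ne i\})$. For $k\ge i$, some semicharacter vanishes at $a_i$ and equals $1$ at all other $a_j$ with $j\le k$. Hence $a_i$ divides no product of the other $a_j$, and $\gamma_i(a_i)=0$. Thus $(a_i,\gamma_i)_{i\le n}$ is a Boolean block for every $n$. If $x$ divides a product of some of the $a_j$, then $\gamma_i(x)=1$ for all but finitely many $i$. If it does not, then $\gamma_i(x)=0$ for all $i$. So these blocks form a decisive family.
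\end{proof}

\begin{prop}\label{p:breadth}
If $E(S)$ has infinite breadth, then $S$ has an admissible sequence of probes.
\end{prop}

\begin{proof}
Let $\cB_0$ be a decisive family. Passing to a sublist does not increase $\mu_B$, so we may assume that $\cB_0$ is closed under taking sublists. We construct families $\cB_0\supseteq\cB_1\supseteq\cdots$, each closed under sublists and containing arbitrarily large blocks, together with blocks $B_m\in\cB_{m-1}$ of size $m$.

Given $\cB_{m-1}$, choose in it a block $(x_i,\chi_i)_{i=1}^{2m}$, and call $(\chi_i(x))_i\in\{0,1\}^{2m}$ the pattern of $x\in S$. By the pigeonhole principle, there is a pattern $\tau$ such that $\cB_{m-1}$ contains arbitrarily large blocks whose elements all have pattern $\tau$. Let $\cB_m$ consist of all blocks in $\cB_{m-1}$ with this property. Obtain $B_m$ from the chosen block by keeping $m$ indices on which $\tau$ is constant.

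For $n>m$ we have $B_n\in\cB_m$. So the semicharacters of $B_m$ agree with one another at each element of $B_n$, and hence on $X_n$. Thus $\rho_m=0$ on $X_n$, giving (P3). By \eqref{eq:mean},
\[ \rho_m(x)\le m^{-1/2}\sup_{B\in\cB_0}\mu_B(x)^{1/2}, \]
giving (P2). Lemma~\ref{l:block} gives (P1).
\end{proof}

With Lemma~\ref{l:glue}, this already recovers the main theorem of \cite{CGP3}.

\subsection{Large subgroups}

Throughout this subsection $S$ is periodic. A \emph{group image} of $S$ is a homomorphism $h:S\to G\cup\{0\}$, where $G$ is a group and $h(S)\supseteq G$. Its \emph{order} is $|G|\in\Nat\cup\{\infty\}$. Note that $G$ is a torsion abelian group.

\begin{lem}\label{l:images}
If {\rm(T3)} fails, there are group images $h_n$, with orders tending to infinity, such that each $x\in S$ satisfies $h_n(x)\in\{0,1\}$ for all large $n$.
\end{lem}

\begin{proof}
Suppose not. The maps $\fil(\{e\})\to G_e$ supply a sequence of group images $h_n$ with orders tending to infinity. By our supposition there is $a_1$ with $h_n(a_1)\notin\{0,1\}$ along a subsequence. Pass to this subsequence and factor each group by $\langle h_n(a_1)\rangle$. The orders still tend to infinity, because $a_1$ has only finitely many powers. We may therefore repeat the step indefinitely, obtaining $a_1,a_2,\dots$. For every $k$, some member $h$ of the original sequence satisfies
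\[ h(a_j)\notin\{0\}\cup\langle h(a_1),\dots,h(a_{j-1})\rangle\qquad(1\le j\le k). \]
In particular, $h(a_1),\dots,h(a_k)$ are non-zero and distinct.

Let $F=\fil(\{a_j:j\in\Nat\})$, and suppose that $a_iz=a_jz$ with $z\in F$. Choose $k\ge i,j$ so that $z\in\fil(\{a_1,\dots,a_k\})$, and take $h$ as above. Then $h(z)\ne0$, so $h(a_i)=h(a_j)$ and $i=j$. Consequently the elements $\pi_F(a_j)$ generate a countably infinite subgroup of $G(F)$. Embed this subgroup in a countable divisible abelian group, and extend the embedding to a homomorphism on $G(F)$. We obtain a homomorphism from $F$ onto a countably infinite torsion abelian group $G$. Write $G$ as an increasing union of finite subgroups $H_n$. The induced group images $S\to(G/H_n)\cup\{0\}$ have the property in the statement, a contradiction.
\end{proof}

\begin{lem}\label{l:groupblock}
Let $d\in\Nat$, and let $\Xi$ be a finite set of semicharacters. For every group image $h:S\to G\cup\{0\}$ of sufficiently large order, there is a block $(x_i,\chi_i)_{i=1}^d$ such that:
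\begin{itemize}
\item[\rm(a)] $\chi_i=\gamma_i\circ h$, where $\gamma_i$ is a character of $G$ and $\gamma_i(0)=0$;
\item[\rm(b)] for each $\xi\in\Xi$ and each $j$, either $\xi(x_j)=0$ or $|\xi(x_j)-1|\le d^{-3}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R$ be large in terms of $d$ and $|\Xi|$. By the structure theorem for finite abelian groups, a torsion abelian group of sufficiently large order contains either an element of order greater than $R$ or a copy of $(\Zahl/p\Zahl)^R$ for some prime $p$. In both cases we use the fact that characters of subgroups extend to $G$.

\emph{Case 1: some $h(y)\in G$ has order greater than $R$.} Put $L=4d^3$. By Dirichlet's theorem on simultaneous approximation, there is $1\le k\le Q$, where $Q$ depends only on $d$ and $|\Xi|$, such that $z=y^k$ satisfies
\[ |\xi(z)-1|\le d^{-3}L^{-d}\qquad\text{whenever }\xi\in\Xi\text{ and }\xi(y)\ne0. \]
Then the elements $x_j=z^{L^j}$, $1\le j\le d$, satisfy (b). As $h(z)$ has order greater than $R/Q$, there are characters $\gamma_l$ with $|\gamma_l(h(z))-\exp(\pi\ii L^{-l})|\le\pi Q/R$. Hence
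\[ |\chi_l(x_j)-\exp(\pi\ii L^{j-l})|\le\pi L^dQ/R. \]
The exponential equals $-1$ if $j=l$, equals $1$ if $j>l$, and is within $\pi/L<d^{-3}$ of $1$ if $j<l$. For large $R$ we have a block, with $\zeta=-1$.

\emph{Case 2: $G$ contains $(\Zahl/p\Zahl)^R$.} Lift a basis of this subgroup to $S$. Since $\Disc^{\,\Xi}$ is compact and $R$ is large, there are $d+1$ of these lifts, $y_0,\dots,y_d$, such that $|\xi(y_j)-\xi(y_0)|\le d^{-3}$ for all $j$ and all $\xi\in\Xi$. Choose $k$ with $y_0^k$ idempotent, and put $x_j=y_jy_0^{2k-1}$ for $1\le j\le d$. If $\xi(y_0)=0$ then $\xi(x_j)=0$, and otherwise $\xi(x_j)=\xi(y_j)/\xi(y_0)$. This proves (b). The elements $h(x_j)=h(y_j)h(y_0)^{-1}$ are linearly independent over $\Zahl/p\Zahl$. Let $\zeta$ be a $p$th root of unity with negative real part, and choose $\gamma_i$ to take the value $\zeta$ at $h(x_i)$ and $1$ at the other $h(x_j)$.
\end{proof}

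\begin{prop}\label{p:groups}
If $S$ is periodic and {\rm(T3)} fails, then $S$ has an admissible sequence of probes.
\end{prop}

\begin{proof}
Take $(h_n)$ from Lemma~\ref{l:images}. Construct blocks $B_d$ of size $d$ recursively by Lemma~\ref{l:groupblock}, using some $h_n$ with $n\ge d$ and letting $\Xi$ consist of the semicharacters of $B_1,\dots,B_{d-1}$. Lemma~\ref{l:block} gives (P1). For each $x$, (a) shows that $\rho_d(x)=0$ for large $d$, giving (P2).

Let $m<d$ and $x\in X_d$. Then $x$ is a product of at most $d^2$ elements of $B_d$. By (b), each semicharacter of $B_m$ either vanishes at $x$ or is within $1/d$ of $1$ there. By (a), these semicharacters all have the same zero set. So $\rho_m(x)\le1/d$, giving (P3).
\end{proof}

\section{Unbounded index, and a Ramsey-theoretic construction}\label{s:index}

Let $S$ be periodic. The \emph{index} of $a\in S$ is the least $k\in\Nat$ with $e_a\mid a^k$. If the indices are unbounded, there may still be no non-constant semicharacters, as happens when every element is nilpotent. We therefore build probes directly from divisibility.

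\begin{lem}\label{l:ramsey}
Suppose that the indices are unbounded. Then there are $x_n\in S$ and integers $K_n\ge2$ with $K_n\to\infty$ such that, writing $b_n=x_n^{K_n}$, we have $e_{x_n}\nmid b_n$ for all $n$, and one of the following holds:
\[ {\rm(I)}\quad x_n\nmid b_m\ \text{ for all }m<n;\qquad\qquad{\rm(II)}\quad b_n\mid x_m\ \text{ for all }m<n. \]
\end{lem}

\begin{proof}
Choose $a_n$ of index greater than $n!$. Colour each quadruple $i<m<j<n$ according to whether $a_n^{j!}$ divides $a_m^{i!}$. Ramsey's theorem gives an infinite homogeneous set, which we list as
\[ i_1<j_1<n_1<i_2<j_2<n_2<\cdots. \]
Put $x_k=a_{n_k}^{i_k!}$ and $K_k=j_k!/i_k!\ge j_k$. Then $b_k=a_{n_k}^{j_k!}$ is not divisible by $e_{x_k}=e_{a_{n_k}}$. If the common colour is ``does not divide'', the quadruples $j_k<n_k<i_l<n_l$, for $k<l$, give (I). Otherwise the quadruples $i_k<n_k<j_l<n_l$ give (II).
\end{proof}

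\begin{prop}\label{p:index}
If $S$ is periodic and the indices of its elements are unbounded, then $S$ has an admissible sequence of probes.
\end{prop}

\begin{proof}
With the notation of Lemma~\ref{l:ramsey}, put $J_m=\{m\}$ in case (I), and $J_m=\{m,m+1,\dots\}$ in case (II). For $y\in S$ define
\[ g_m(y)=\inf\Bigl\{\sum_{l\in J_m}\frac{k_l}{K_l}\ :\ y\mid f\prod_{l\in J_m}x_l^{k_l}\Bigr\}\in[0,\infty]. \]
Here the $k_l$ are non-negative integers, almost all zero, and $f$ ranges over the idempotents of $S^1$ with $fb_m=b_m$. These idempotents are closed under multiplication, so $g_m$ is subadditive. It is also monotone: $y\mid z$ implies $g_m(y)\le g_m(z)$. We claim that
\begin{equation}\label{eq:below}
g_m(y)<1\quad\Longrightarrow\quad y\mid b_m.
\end{equation}
Indeed, take a representation of cost less than $1$, so that $k_l\le K_l-1$ for every $l$. In case (I), $y\mid fb_m=b_m$. In case (II), downward induction shows that $\prod_{l\ge s}x_l^{k_l}\mid b_s$ for all $s\ge m$: the product over $l>s$ divides $b_{s+1}$, hence $x_s$, and $x_s^{k_s+1}\mid b_s$. Again $y\mid fb_m=b_m$.

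By \eqref{eq:below}, an idempotent $f\in S$ with $g_m(f)<1$ has $g_m(f)=0$. Now let $y^k$ be idempotent. If $g_m(y)<1/k$, then $g_m(y^k)<1$, so $g_m(y)\le g_m(y^k)=0$. Thus
\begin{equation}\label{eq:gap}
g_m(y)\in\{0\}\cup[1/k,\infty]\qquad\text{for all }m,\text{ whenever }y^k\in E(S).
\end{equation}

Put $\veps_m=K_m^{-1/2}$, so that $1/K_m<\veps_m<1$. Let $\psi_m$ be the indicator of $V_m=\{g_m<\veps_m\}$. Let $\rho_m=g_m/\veps_m$ on $V_m$ and $\rho_m=0$ elsewhere, and let $X_m=\{x_m,e_{x_m}\}$. If $xy\in V_m$ then $x,y\in V_m$, so $\rho_m$ is subadditive. Also $\psi_m(xy)\ne\psi_m(x)\psi_m(y)$ only when $x,y\in V_m$ and $xy\notin V_m$, and then $\rho_m(x)+\rho_m(y)\ge1$. So we have a probe.

By \eqref{eq:gap}, each $y$ has $\rho_m(y)=0$ for large $m$, which gives (P2). Also by \eqref{eq:gap}, every $\rho_m$ vanishes on $E(S)$. For $n>m$ we have $\rho_m(x_n)=0$ in case (I), by \eqref{eq:below}, and $\rho_m(x_n)\le1/(\veps_mK_n)$ in case (II). This gives (P3). Finally, $\rho_m(x_m)\le\veps_m$ and $\psi_m(x_m)=1$, whereas $\psi_m(e_{x_m})=0$ by \eqref{eq:below}. Any multiplicative $\phi$ satisfies $\phi(x_m)=0$ or $\phi(e_{x_m})=1$, so (P1) holds.
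\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
By Lemma~\ref{l:glue}, it suffices to show that $S$ is tame if it has no admissible sequence of probes. In that case Propositions~\ref{p:order}, \ref{p:breadth}, \ref{p:groups} and~\ref{p:index} show that $S$ is periodic, that (T2) holds, that its subgroups have order at most some $m$, and that its elements have index at most some $r$. Then $x^r\in G_{e_x}$ for each $x$, so (T1) holds with $N=r\cdot m!$.
\end{proof}

\section{Stability uniformly in the weight}\label{s:stable}

As in the proof of \cite[Theorem 3.14]{C}, we round a functional to a finite set of values and then extend it from a sublevel set of the weight. The next lemma supplies the extension.

Let $W\subseteq S$ and $\theta:W\to\Cplx$. For a word $w$ over $W$, let $\theta[w]$ be the product of the values of $\theta$ at its letters. Call $\theta$ \emph{$D$-consistent} if $\theta[w]=\theta[w']$ whenever $w,w'$ are non-empty words of length at most $D$ with the same product in $S$.

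\begin{lem}\label{l:extend}
Suppose that $S$ satisfies condition {\rm(iii)} of Theorem~\ref{t:uniform}. There is $D\in\Nat$ such that every $D$-consistent function on a subset of $S$ extends to a multiplicative function on $S$.
\end{lem}

\begin{proof}
First let $S$ be commutative, hence tame. Take $N$ as in (T1), let $b$ be the breadth of $E(S)$, and let $m$ bound the orders of subgroups. Put $D_0=m+(b+1)N$, and let $\theta:W\to\Cplx$ be $D_0$-consistent. We may assume that $U=\{x\in W:\theta(x)\ne0\}$ is non-empty. Let $F=\fil(U)$. Each $z\in F$ divides a product of idempotents $u^N$ with $u\in U$, and therefore divides an idempotent of the form
\begin{equation}\label{eq:f}
f=u_1^N\cdots u_b^N\qquad(u_1,\dots,u_b\in U).
\end{equation}
If $z\in W\cap F$, then consistency applied to $z^Nf=f$ gives $\theta(z)\ne0$. Thus $W\cap F=U$.

Any finitely many elements $z\in F$ divide a common such $f$, and then $zf\in G_f$ and $\pi_F(z)=\pi_F(zf)$. So $|G(F)|\le m$. Let $w,w'$ be words over $U$ of length at most $m$, possibly empty, with the same value in $G(F)$. Then $wz=w'z$ for some $z\in F$, so $wf=w'f$ for some $f$ as in \eqref{eq:f}. Consistency gives $\theta[w]=\theta[w']$.

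Let $H$ be the subgroup generated by $\pi_F(U)$. Each element of $H$ is represented by a word over $U$ of length less than $m$. By the preceding paragraph, there is a well-defined $\gamma:H\to\Cplx^\times$ with $\gamma(\pi_F(w))=\theta[w]$ for words of length at most $m$. It satisfies $\gamma(1)=1$ and $\gamma(g\pi_F(u))=\gamma(g)\theta(u)$ for $g\in H$ and $u\in U$, so it is a homomorphism. Extend $\gamma$ to a character of $G(F)$. Then $\gamma\circ\pi_F$, extended by zero, is the required function.

In general, let $D_0$ work for $S^{\ab}$, let $N$ be as in (T1) for $S$, and put $D=3ND_0$. Let $\theta$ be $D$-consistent. Suppose that non-empty words $w,w'$ of length at most $D_0$ have products $x,y$ with $q(x)=q(y)$. Then $x^N$ is idempotent and $q(x^{N-1}y)=q(x^N)$, so
\[ x^{2N-1}yx^N=x^N=x^{3N}. \]
Hence $\theta[w]^{3N-1}\theta[w']=\theta[w]^{3N}$. The same holds with $w$ and $w'$ exchanged, so $\theta[w]=\theta[w']$. Thus $\theta$ descends to a $D_0$-consistent function on $q(W)$. Extend that function to $S^{\ab}$ and compose with $q$.
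\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main}(i) and~\ref{t:uniform}]
A tame commutative semigroup satisfies condition (iii), so it is enough to prove Theorem~\ref{t:uniform}. Clearly (ii) implies (i).

(iii)$\Rightarrow$(ii). Take $N$ from (T1) and $D$ from Lemma~\ref{l:extend}. Let $\Lambda$ be the set of roots of $z^{2N}-z^N$. Let $\om$ be any weight, necessarily at least $1$, and let $\defect(\psi)\le\delta\le1$. Put $\eta=\delta^{1/(2N)}$. By \eqref{eq:product},
\[ |\psi(x)^{2N}-\psi(x)^N|\le2^{2N+1}\delta\,\om(x)^{2N}. \]
Factorizing the polynomial, we find $\theta(x)\in\Lambda$ with $|\psi(x)-\theta(x)|\le4\eta\,\om(x)$.

Let $K>0$ and $W=\{\om\le K\}$; note that $K\ge1$ unless $W$ is empty. For $k\le D$ and $x_1,\dots,x_k\in W$, telescoping and \eqref{eq:product} give
\[ |\psi(x_1\cdots x_k)-\theta(x_1)\cdots\theta(x_k)|\le C_1\eta K^D, \]
where $C_1$ depends only on $D$. Take $K=c\,\eta^{-1/D}$, where $c>0$ is so small that $2C_1c^D$ is less than the minimum distance between points of $\Lambda$. Then $\theta|_W$ is $D$-consistent, so it has a multiplicative extension $\phi$, which necessarily takes values in $\Lambda$. Off $W$ we have $|\theta-\phi|\le2\le2\om/K$. Therefore
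\[ \|\psi-\phi\|\le4\eta+2/K\le(4+2/c)\,\delta^{1/(2ND)}. \]

(i)$\Rightarrow$(iii). We show that (i) fails if any of the three requirements fails. Observe that every multiplicative function $S\to\Cplx$ factors through $q$. Hence composition with $q$ preserves both defects and distances to the multiplicative functionals. If $S^{\ab}$ is not tame, Theorem~\ref{t:main}(ii) thus gives a totally unstable weight on $S$.

If (T1) fails, then for each $n\ge2$ there is $a$ with $a,\dots,a^n$ distinct. Define $\ell(a^k)=k$ for $k<n$, and $\ell=n$ elsewhere. This function is subadditive. Put $\om=4^\ell$, and let $\psi=3^\ell$ where $\ell<n$ and $\psi=0$ elsewhere. The numbers $\psi(xy)$ and $\psi(x)\psi(y)$ lie in $[0,3^{\ell(x)+\ell(y)}]$, and they coincide if $\ell(x)+\ell(y)<n$. So $\defect(\psi)\le(3/4)^n$. As $\om$ is bounded, each multiplicative functional $\phi$ has $|\phi(a)|\le1$, whence $\|\psi-\phi\|\ge1/2$.

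Finally, suppose that $e^2=e$ and $q(x)=q(e)$, but $v=exe\ne e$. The monoid $T=\{e,v,v^2,\dots\}$ has a semicharacter $\chi$ with $\chi(e)=1\ne\chi(v)$: either $T$ is a finite cyclic group, or the indicator of $\{e\}$ will do. Let $\om=1$ on $T$ and $\om=n$ elsewhere, and let $\psi$ be $\chi$ extended by zero. Then $\defect(\psi)\le1/n$. Every multiplicative $\phi$ on $S$ has $\phi(v)=\phi(e)$, so $\|\psi-\phi\|\ge|1-\chi(v)|/2$, independently of $n$.
\end{proof}

\begin{prop}\label{p:exponent}
If $S$ is a semilattice of breadth $b<\infty$, then $\Delta_\om(\delta)\le9\,\delta^{1/(b+1)}$ for every weight $\om$ and every $\delta\in(0,1]$.
\end{prop}

\begin{proof}
Let $\defect(\psi)\le\delta$. By \eqref{eq:idem} there is $\theta:S\to\{0,1\}$ with $\|\psi-\theta\|\le\delta^{1/2}$. Put $K=\delta^{-1/(b+1)}/8$ and $W=\{\om\le K\}$, so that $|\psi-\theta|\le1/8$ on $W$. Let $U=\{x\in W:\theta(x)=1\}$, and let $\phi$ be the indicator of $\fil(U)$, or zero if $U$ is empty. If $y\in W$ and $\phi(y)=1$, then $yu_1\cdots u_b=u_1\cdots u_b$ for some $u_i\in U$. By \eqref{eq:product},
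\[ 2^{-b}|\psi(y)-1|\le|\psi(y)-1|\prod_{i=1}^b|\psi(u_i)|\le2^{b+2}\delta K^{b+1}. \]
So $|\psi(y)-1|\le2^{-b-1}\le1/4$, and $\theta(y)=1$. Thus $\phi=\theta$ on $W$, and $\|\psi-\phi\|\le\delta^{1/2}+1/K\le9\,\delta^{1/(b+1)}$.
\end{proof}

\section{Final examples}\label{s:examples}

\subsection{Sharpness of the exponent}

\begin{eg}
Take the non-empty subsets of $\Omega=\{0,1,\dots,b\}$ under union. The two sets $\Omega$ and $\Omega\setminus\{0\}$ form an ideal; collapse it to a point $p$, and call the resulting semilattice $S$. The elements $\{1\},\dots,\{b\}$ show that its breadth is at least $b$. An irredundant product of $b+1$ elements would have $2^{b+1}-1>|S|$ distinct subproducts, so the breadth equals $b$.

Given $\delta\in(0,1]$, put $K=\delta^{-1/(b+1)}$. Define a weight by $\om(x)=K^{|x|}$ for $x\ne p$ and $\om(p)=K^b$. Let $\psi(x)=0$ if $x\ne p$ and $0\in x$, and let $\psi(x)=1$ otherwise. If $\psi(xy)\ne\psi(x)\psi(y)$, then $xy=p$ and, say, $\psi(x)=0$. Then $y=p$ or $x\cup y=\Omega$, so $\om(x)\om(y)\ge K^{b+1}$. Hence $\defect(\psi)\le\delta$.

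A multiplicative function equal to $1$ at $\{1\},\dots,\{b\}$ equals $1$ at $p$, and hence at $\{0\}$. So every multiplicative function differs from $\psi$ by $1$ at some singleton, and $\Delta_\om(\delta)\ge\delta^{1/(b+1)}$. The exponent in Proposition~\ref{p:exponent} is therefore optimal.
\end{eg}

\subsection{Non-commutative semigroups that detect well-orders}

Let $M=\{0\}\cup\{1,2,3\}^2$ be the Rees matrix semigroup with zero in which
\[ (i,j)(k,l)=\begin{cases}(i,l)&\text{if }j=k\text{ or }(j,k)=(2,1),\\0&\text{otherwise.}\end{cases} \]
Let $\prec$ be a linear order on $\Nat$ with no greatest element. Write $s\lhd t$ if both $s<t$ and $s\prec t$. In the partial order $\lhd$, each element has finitely many predecessors and at least one successor. There is an infinite $\lhd$-antichain if and only if $\prec$ is not a well-order.

In $M^{\Nat}$, let $u$ and $v$ be the constant functions $(2,3)$ and $(3,2)$. For $t\in\Nat$ define the idempotent $e_t$ by
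\[ e_t(t)=(1,1),\qquad e_t(s)=(1,2)\ \text{ if }s\lhd t,\qquad e_t(s)=0\ \text{ otherwise}. \]
Let $S_\prec$ be the semigroup generated by $u$, $v$ and all the $e_t$. It is countably infinite, satisfies $x^3=x^2$, and has the zero element $o=u^2$. Coordinatewise multiplication shows that
\begin{equation}\label{eq:kill}
e_s=e_se_tuve_s\qquad(s\lhd t).
\end{equation}

\begin{lem}\label{l:shape}
If $x\in S_\prec$ is not one of the $e_t$, then $x=cx$ or $x=xc$ for some $c\in\{uv,vu\}$.
\end{lem}

\begin{proof}
Write $x$ as a word in the generators. Since $uvu=u$ and $vuv=v$, we may assume that the word begins with some $e_s$ and ends with some $e_t$. Then $x(r)\in\{0,e_t(r)\}$ for every $r$.

Suppose that $x(t)\ne0$. For $r\lhd t$, evaluating the word at $r$ instead of $t$ only changes letters $(1,1)$ into $(1,2)$, and this keeps the product non-zero. Hence $x=e_t$, contrary to assumption. So $x(t)=0$, all values of $x$ lie in $\{0,(1,2)\}$, and $x=xuv$.
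\end{proof}

\begin{prop}\label{p:wo}
The algebra $\ell^1(S_\prec,\om)$ is AMNM for every weight $\om$ if and only if $\prec$ is a well-order.
\end{prop}

\begin{proof}
Suppose that $\prec$ is a well-order. Fix $\om$, and let $\delta_n=\defect(\psi_n)\to0$. It suffices to find a subsequence converging in norm to one of the constant functions $0$ and $1$. By \eqref{eq:idem}, we may assume that $\psi_n(o)$ tends to $0$ or to $1$. In the latter case, the inequality $|\psi_n(o)|\,|\psi_n(x)-1|\le\delta_n\om(o)\om(x)$ gives $\|\psi_n-1\|\to0$.

Assume that $\psi_n(o)\to0$. Then $\psi_n(u)\to0$, so $\psi_n(c)\to0$ for $c\in\{uv,vu\}$. If $x=cx$ or $x=xc$, then $|\psi_n(x)|\,|1-\psi_n(c)|\le\delta_n\om(c)\om(x)$. By Lemma~\ref{l:shape}, $\psi_n/\om\to0$ uniformly off $\{e_t:t\in\Nat\}$.

Fix $\veps>0$ and let $W=\{s:\om(e_s)\le1/\veps\}$. For $s\notin W$, \eqref{eq:idem} gives $|\psi_n(e_s)|/\om(e_s)\le\veps+\delta_n^{1/2}$. The $\lhd$-maximal elements of $W$ form an antichain, so there are finitely many of them. Hence there is $K$ such that every $s\in W$ has a successor $t\rhd s$ with $\om(e_t)\le K$. By \eqref{eq:kill}, \eqref{eq:product} and $\psi_n(u)\to0$, we have $\psi_n(e_s)\to0$ uniformly for $s\in W$. Thus $\limsup\|\psi_n\|\le\veps$, and so $\|\psi_n\|\to0$.

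Conversely, let $t_1<t_2<\cdots$ be a $\lhd$-antichain. Give $u$ and $v$ cost $0$, and give $e_s$ the finite cost $\max(\{0\}\cup\{n:t_n\lhd s\})$. Let $\lm(x)$ be the least total cost of a word representing $x$, and put $\om=1+\lm$. Then $\om(o)=\om(e_{t_n})=1$ for all $n$.

Consider a word of cost less than $n$ representing $e_{t_n}$. It is non-zero at $t_n$, so its only possible letters are $e_{t_n}$, $u$ and $v$. Its value at $t_n$ is $(1,1)$, so it begins with $e_{t_n}$. Since $(1,1)(2,3)=(1,1)(3,2)=0$, it is a power of $e_{t_n}$. Thus $xy=e_{t_n}$ and $\lm(x)+\lm(y)<n$ force $x=y=e_{t_n}$. The indicator $\psi_n$ of $\{e_{t_n}\}$ therefore has defect at most $1/n$.

If $\phi$ is multiplicative, then either $\phi(o)=1$, or else $\phi(u)=0$ and $\phi(e_{t_n})=0$ by \eqref{eq:kill}. In both cases $\|\psi_n-\phi\|\ge1$. So $\om$ is totally unstable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:borel}]
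Fix an enumeration of the words in the symbols $u,v,e_1,e_2,\dots$, and identify $S_\prec$ with $\Nat$ by listing its elements in order of first appearance. The value of a word at a given coordinate depends on finitely many comparisons in $\prec$, so equality of two given words is a closed condition on $\prec$. Hence the multiplication table of $S_\prec$ is a Borel function of $\prec$.

If the set in Theorem~\ref{t:borel} were Borel, Proposition~\ref{p:wo} would show that the well-orders form a Borel subset of the linear orders on $\Nat$ with no greatest element. By placing a copy of $(\Nat,<)$ on top of an arbitrary linear order, we would deduce that the set of all well-orders on $\Nat$ is Borel. This contradicts the Lusin--Sierpi\'nski theorem that this set is complete coanalytic \cite[Theorem 27.12]{K}.
\end{proof}

\end{document}
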